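\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ulim}{\mathrm u\mbox{-}\kern-2pt\varinjlim}
\newcommand{\glim}{\mathrm g\mbox{-}\kern-2pt\varinjlim}
\newcommand{\w}{\omega}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\PTA}{\mathrm{PTA}}
\newcommand{\Ls}{\mathrm L}
\newcommand{\Rs}{\mathrm R}
\newcommand{\RLs}{\mathrm{RL}}
\newcommand{\tauL}{\overset{\rightarrow}{\tau}}
\newcommand{\tauR}{\overset{\leftarrow}{\tau}}
\newcommand{\tauLR}{\overset{\rightleftharpoons}{\tau}}
\newcommand{\tauRL}{\overset{\leftrightarrow}{\tau}}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
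\newtheorem{problem}[theorem]{\indent\sc Problem}

\begin{document}

\title[Group and uniform direct limits]{A short proof of the coincidence of
group and uniform direct limit topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banakh and Repov\v s described the direct limit of a tower of topological
groups, and identified its topology with that of a uniform direct limit, for
towers that satisfy the Passing Through Assumption, are balanced, or are
bi-balanced. We obtain all three cases from one short induction.
\end{abstract}

\maketitle

\section{Introduction}

Let
$$G_0\subset G_1\subset G_2\subset\cdots$$
be a tower of topological groups with union $G$. Among the group topologies on
$G$ for which all inclusions $G_n\to G$ are continuous there is a strongest
one. With this topology $G$ is denoted by $\glim G_n$. Similarly, if the groups
$G_n$ carry their left, right or Roelcke uniformities, then the strongest
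uniformity on $G$ making the inclusions uniformly continuous gives the uniform
direct limit $\ulim G_n^{\Ls}$, $\ulim G_n^{\Rs}$ or $\ulim G_n^{\RLs}$. No
separation axioms are assumed.

Tatsuuma, Shimomura and Hirai \cite{TSH} showed that $\glim G_n$ can differ
from the direct limit in the category of topological spaces. They also found an
explicit neighborhood base of $\glim G_n$ under their Passing Through
Assumption ($\PTA$); see also \cite{HSTH}, \cite{Glo}. Banakh and Repov\v s
\cite[Theorems 3.2, 4.2 and 5.2]{BR} sharpened this description, extended it to
balanced and bi-balanced towers, and deduced that $\glim G_n$ then has the
topology of a uniform direct limit \cite[\S9]{BR}. Gabriyelyan \cite{Gab} later
studied a common consequence of $\PTA$ and the balanced property, which he
verified by appealing to \cite{TSH} and \cite{BR}.

The proofs in \cite{BR} consist of five separate computations: one for the
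multiplication in each of the three cases, and two for the inversion. Four of
them rearrange a long product through a chain of intermediate products. The
passage to the left and right uniform limits uses the description of these
limits obtained in \cite{BRu}.

In this paper we replace the five computations by one, and we need no
description of uniform limits. The idea is to test the continuity of $xy^{-1}$
instead of $xy$ and $x^{-1}$. In the product
$$(V_0\cdots V_{n-1}V_n)\cdot(V_0\cdots V_{n-1}V_n)^{-1}$$
of neighborhoods $V_i\subset G_i$, the two factors of the highest level are
adjacent. They can be merged, and then moved past all lower factors in one step.
The same step works for two-sided products.

In Sections~\ref{s:top} and \ref{s:unif} we prove two standard facts that hold
for every tower (cf.\ \cite{TSH} and \cite[\S\S2 and 9]{BR}).
Section~\ref{s:main} contains the main result, Theorem~\ref{t:main}, and its
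proof. In Section~\ref{s:OP} we pose a problem suggested by the proof. Only the
basic definitions concerning topological groups and uniform spaces are used.

\section{The semitopological groups $(G,\tau_0)$ and $(G,\tau_1)$}\label{s:top}

Let $\NN_n$ be the family of open symmetric neighborhoods of the neutral element
$e$ in $G_n$, and let $\NN=\prod_{n\in\w}\NN_n$. We put $G_{-1}=\{e\}$.

To treat one-sided and two-sided products together, fix $s\in\{0,1\}$ and use
the usual powers $X^0=\{e\}$ and $X^1=X$ of a set $X\subset G$. For
$U=(U_n)_{n\in\w}\in\NN$ define
$$P_{-1}(U)=\{e\},\qquad P_n(U)=U_n^s\cdot P_{n-1}(U)\cdot U_n,\qquad
P(U)=\bigcup_{n\in\w}P_n(U).$$
Thus $P_n(U)$ is $U_0\cdots U_n$ if $s=0$, and $U_n\cdots U_0U_0\cdots U_n$ if
$s=1$. It is an open subset of $G_n$ containing $U_n$ and $P_{n-1}(U)$.

Let $\tau_s$ be the topology on $G$ generated by the sets $xP(U)y$, where
$x,y\in G$ and $U\in\NN$. Left and right shifts are clearly homeomorphisms of
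$(G,\tau_s)$.

\begin{proposition}\label{p:base}
The sets $zP(V)$, $V\in\NN$, form a neighborhood base of $\tau_s$ at $z\in G$.
In particular, the inclusions $G_n\to(G,\tau_s)$ are continuous.
\end{proposition}

\begin{proof}
The family of sets $P(V)$ is directed downwards. So it suffices to show that
$z\in xP(U)y$ implies $zP(V)\subset xP(U)y$ for some $V\in\NN$. With
$a=x^{-1}z$ and $b=y^{-1}$, we are given $ab\in P(U)$ and need
$aP(V)b\subset P(U)$.

Fix $k$ with $a,b\in G_k$ and $ab\in P_k(U)$. As $P_k(U)$ is open in $G_k$, we
have $aP_k(V)b\subset P_k(U)$ for sufficiently small $V_0,\dots,V_k$. For $n>k$
put $V_n=a^{-1}U_na\cap bU_nb^{-1}$. Then, by induction on $n>k$,
$$aP_n(V)b=(aV_na^{-1})^s\cdot aP_{n-1}(V)b\cdot(b^{-1}V_nb)\subset P_n(U).
\qedhere$$
\end{proof}

The four topologies of \cite[\S2]{BR} are $\tauL=\tau_0$, its image $\tauR$
under the inversion, their supremum $\tauLR=\tauL\vee\tauR$, and
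$\tauRL=\tau_1$. The last one is the bamboo-shoot topology of \cite{TSH}.

\section{Comparison with the direct limits}\label{s:unif}

On a topological group let $\U_s$ be the uniformity generated by the entourages
$\{(x,y):y\in O^sxO\}$, where $O$ runs over the neighborhoods of $e$. Thus
$\U_0$ is the left uniformity and $\U_1$ is the Roelcke uniformity. Both induce
the topology of the group. Shifts and continuous homomorphisms are uniformly
continuous with respect to $\U_s$.

\begin{proposition}\label{p:maps}
The identity maps
$$(G,\tau_s)\to\ulim(G_n,\U_s)\to\glim G_n$$
are continuous. If $\tau_s$ is a group topology, then they are homeomorphisms.
\end{proposition}

\begin{proof}
The second map is continuous because each inclusion $G_n\to\glim G_n$ is
uniformly continuous with respect to $\U_s$.

A left shift of $G$ maps each $(G_n,\U_s)$ uniformly continuously into some
$(G_m,\U_s)$, so it is uniformly continuous on the uniform limit. Hence the
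first map needs to be checked only at $e$. Given an entourage $E$ of the limit,
choose entourages $E_n$ with $E_0\circ E_0\subset E$ and
$E_{n+1}\circ E_{n+1}\subset E_n$. Choose $U_n\in\NN_n$ such that
$(x,y)\in E_n$ whenever $x\in G_n$ and $y\in U_n^sxU_n$. By induction,
$\{e\}\times P_n(U)\subset E_0\circ\dots\circ E_n\subset E$. So $P(U)$ lies in
the $E$-ball around $e$.

If $\tau_s$ is a group topology, then $\glim G_n\to(G,\tau_s)$ is continuous by
Proposition~\ref{p:base} and the definition of $\glim G_n$.
\end{proof}

\section{The Passing Through Assumption, balanced and bi-balanced towers}
\label{s:main}

We first recall the three conditions, from \cite{TSH} and \cite{BR}.

\begin{definition}\label{d:main}
The tower $(G_n)_{n\in\w}$ satisfies $\PTA$ if there are neighborhood bases
$\BB_n\subset\NN_n$ at $e$ with the following property: for all $V\in\BB_n$,
$m\ge n$ and $O\in\NN_m$ there is $N\in\NN_m$ with $NV\subset VO$.

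The tower is {\em balanced} (resp.\ {\em bi-balanced}) if for all $n\in\w$,
$W\in\NN_n$ and $O\in\NN_{n+1}$ the set $WZ$ (resp.\ $ZWZ$) is a neighborhood of
$e$ in $G_{n+1}$, where
$$Z=\bigcap_{h\in G_{n-1}}hOh^{-1}$$
is the largest subset of $O$ invariant under conjugation by $G_{n-1}$. (For
$n=0$ this requires nothing, since then $Z=O$.)
\end{definition}

From now on we assume that the tower satisfies $\PTA$ or is balanced and $s=0$,
or that it is bi-balanced and $s=1$. In the case of $\PTA$ the bases $\BB_n$ are
those of Definition~\ref{d:main}. In the other two cases $\BB_n=\NN_n$.

\begin{lemma}\label{l:pass}
Let $n\in\w$ and $A=P_{n-1}(V)$, where $V_i\in\BB_i$ for $i<n$. For any
$W\in\NN_n$ and $O\in\NN_{n+1}$ there is a neighborhood $N$ of $e$ in $G_{n+1}$
such that
\begin{equation}\label{e:pass}
ANA^{-1}\subset O^s\cdot AWA^{-1}\cdot O.
\end{equation}
\end{lemma}

\begin{proof}
For a balanced or bi-balanced tower take $N=Z^sWZ$. Since $A\subset G_{n-1}$, we
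have $ANA^{-1}=Z^s\cdot AWA^{-1}\cdot Z$, and $Z\subset O$.

Under $\PTA$ put $N_0=O$ and choose $N_{i+1}\in\NN_{n+1}$ with
$N_{i+1}V_i\subset V_iN_i$ for $i<n$. As $A^{-1}=V_{n-1}\cdots V_0$, the set
$N=N_n$ satisfies $NA^{-1}\subset A^{-1}O$, which gives \eqref{e:pass}.
\end{proof}

\begin{theorem}[Banakh--Repov\v s]\label{t:main}
Let $(G_n)_{n\in\w}$ be a tower of topological groups.
\begin{enumerate}
\item If it satisfies $\PTA$ or is balanced, then $\tauL$, $\tauR$, $\tauLR$,
$\tauRL$ and the topologies of $\ulim G_n^{\Ls}$, $\ulim G_n^{\Rs}$,
$\ulim G_n^{\RLs}$ are all equal to the topology of $\glim G_n$.
\item If it is bi-balanced, then $\tauRL$ and the topology of
$\ulim G_n^{\RLs}$ are equal to the topology of $\glim G_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $U\in\NN$, we construct $W_0,V_0,W_1,V_1,\dots$ with $W_n\in\NN_n$ and
$V_n\in\BB_n$ such that
\begin{equation}\label{e:ind}
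P_{n-1}(V)\cdot W_n\cdot P_{n-1}(V)^{-1}\subset P_n(U)\quad\mbox{for all }n\in\w.
\end{equation}
Start with $W_0=U_0$. Suppose that \eqref{e:ind} holds for $n$, and write
$A=P_{n-1}(V)$. Take $O\in\NN_{n+1}$ with $O^2\subset U_{n+1}$, and let $N$ be
given by Lemma~\ref{l:pass} for $W=W_n$. Choose $W_{n+1}$ and $V_n$ with
$W_{n+1}^3\subset N\cap O$ and $V_n\subset W_{n+1}$. Then
$$
\begin{aligned}
P_n(V)\cdot W_{n+1}\cdot P_n(V)^{-1}
&=V_n^s\cdot A\,(V_nW_{n+1}V_n)\,A^{-1}\cdot V_n^s\\
&\subset O^s\cdot ANA^{-1}\cdot O\\
&\subset U_{n+1}^s\cdot AW_nA^{-1}\cdot U_{n+1}\subset P_{n+1}(U),
\end{aligned}
$$
which is \eqref{e:ind} for $n+1$.

Taking the union over $n$ in \eqref{e:ind}, we get $P(V)P(V)^{-1}\subset P(U)$.
Hence $(xP(V))(yP(V))^{-1}\subset xP(U)y^{-1}$ for all $x,y\in G$, so $\tau_s$
is a group topology. By Proposition~\ref{p:maps}, both $(G,\tau_s)$ and
$\ulim(G_n,\U_s)$ have the topology of $\glim G_n$.

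This proves (2), and it proves (1) for $\tauL$ and $\ulim G_n^{\Ls}$. The
inversion, which is a homeomorphism of $\glim G_n$, carries these two to $\tauR$
and $\ulim G_n^{\Rs}$. The claim for $\tauLR=\tauL\vee\tauR$ follows. Finally,
in case (1) the sets $P(U)^{-1}P(U)$, formed with $s=0$, are a neighborhood base
at $e$ in $\glim G_n$, and they are exactly the basic neighborhoods of $e$ in
$\tau_1=\tauRL$. So $\tauRL$ is the topology of $\glim G_n$, and
Proposition~\ref{p:maps} with $s=1$ gives the claim for $\ulim G_n^{\RLs}$.
\end{proof}

\begin{remark}
Some ingredients above are borrowed. Passing a neighborhood through the factors
of a product one at a time is how $\PTA$ is used in \cite{TSH} and \cite{BR}. A
spare neighborhood between two products, the cube $W_{n+1}^3$ and the shift
$V_n\subset W_{n+1}$ occur in the proof of \cite[Theorem~5.2]{BR}. An induction
carrying a spare factor is used for the inversion in \cite[Theorem~4.2]{BR}. The
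contribution of this paper is the common form \eqref{e:pass} of the three
hypotheses, together with the statement \eqref{e:ind}, which handles both group
operations and both kinds of products at once.
\end{remark}

\section{An open problem}\label{s:OP}

The proof never uses that $G_n$ is closed in $G_{n+1}$, or even that it carries
the subspace topology. Continuity of the inclusions is enough. Moreover, the
three hypotheses enter only through Lemma~\ref{l:pass}. So $\tau_s$ is a group
topology whenever there are bases $\BB_n$ for which the conclusion of that lemma
holds. We do not know whether this has a converse.

\begin{problem}
Suppose that $\tau_s$ is a group topology. Does some subtower
$(G_{n_k})_{k\in\w}$ have neighborhood bases satisfying the conclusion of
Lemma~\ref{l:pass}?
\end{problem}

\end{document}
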